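\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Aut}{Aut(X,\mathcal B)}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\,\Delta\,}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{\bf An elementary construction of Bratteli--Vershik models
for Borel automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bezuglyi, Dooley and Kwiatkowski showed that the Vershik maps of ordered
Borel-Bratteli diagrams represent all aperiodic automorphisms of standard
Borel spaces. We give a short proof which starts from the definition of a
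standard Borel space. The markers are given by one formula, the towers are
built in one recursion, and the topology of the space is never changed.
We also give a short proof of their comparison of topologies on the
automorphism group, and correct one of its assertions.
\end{abstract}

\section{Introduction}

The coding of a transformation by the paths of a graded graph goes back to
Vershik [V] in ergodic theory and to Herman, Putnam and Skau [HPS] in
Cantor dynamics. Bezuglyi, Dooley and Kwiatkowski [BDK, Theorem 4.3]
obtained such a model for every aperiodic Borel automorphism $T$. This
realization theorem, which we regard as the main result of [BDK], underlies
the theory of generalized Bratteli diagrams. Recent papers such as
[BJKS, Ka] quote it from [BDK], and we know of no other proof.

Nested towers give a diagram in a routine way. There are two real
difficulties. The towers must cover every point while their bases decrease
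to the empty set, and every infinite path must come from a point. For the
first, [BDK] quotes the marker lemma for countable Borel equivalence
relations [BeKe], and then a refinement which makes the markers recurrent
[N]. For the second, following an idea of B.~Miller, it quotes the
change-of-topology theorem. This supplies a new zero-dimensional Polish
topology in which $T$ is a homeomorphism and all the towers are clopen. The
towers are then cut again so that their levels are small in the new metric.

Our proof uses none of these results. It rests on two observations. First,
markers chosen near a limit point of each \emph{half}-orbit are recurrent
from the outset, so wandering sets need no separate treatment. Second,
continuity of $T$ is not needed to show that paths come from points. One
only has to keep a limit of points of a Borel set inside that set, and
countably many partitions suffice for this. They can be absorbed into the
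towers as the towers are built, in the original metric.

The debts to earlier work are these. The choice of markers near a least
limit point is the idea of Slaman and Steel [SS] (see [KM, Lemma 6.7]),
applied here to half-orbits. Lemma \ref{stable} is a stripped-down form of
the classical induction over Borel sets behind [Ke, 13.1 and 13.7], and is
close to Frol\'{\i}k's complete sequences of covers [F]. The passage from
towers to a diagram is that of [HPS] and [BDK].

Section 1 contains the two lemmas and Section 2 the realization theorem.
Section 3, which is independent of them, treats the comparison of
topologies in [BDK, Theorem 1.3]. Statements of [BDK] are cited from its
arXiv version.

\medskip
We fix some {\bf notation}.
\begin{itemize}
\item $(X,\B)$ is a non-empty standard Borel space, equipped with a
complete separable metric whose Borel sets are $\B$.
\item $\Aut$ is the group of bijections of $X$ which are Borel in both
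directions, and $\mathbb I$ is the identity. An automorphism is
\emph{aperiodic} if all its orbits are infinite.
\item A \emph{partition} is a finite or countable partition of $X$ into
non-empty Borel sets, called its \emph{atoms}.
\item $\chi_A$ is the indicator of a set $A$, and $|v|$ is the length of a
word $v$.
\end{itemize}

\section{Markers and partitions}

\noindent{\bf 1.1. Markers}. The first lemma provides the bases of the
towers.

\begin{lemma}\label{markers}
Let $T\in\Aut$ be aperiodic. There are Borel sets
$X=A_0\supset A_1\supset\cdots$ with empty intersection such that, for all
$x$ and $n$, both $\{T^kx:k\ge1\}$ and $\{T^{-k}x:k\ge1\}$ meet $A_n$.
\end{lemma}

\pf Take a Borel injection $u:X\to[0,1]$, for instance
$u=\sum_{i\ge1}3^{-i}\chi_{U_i}$ where $(U_i)$ is a base of open sets. The
functions $\ell_\pm(x)=\liminf_{k\to\infty}u(T^{\pm k}x)$ are Borel and
$T$-invariant. For $n\ge1$ put
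$$
A_n=\{\,0<|u-\ell_+|<1/n\,\}\ \cup\ \{\,0<|u-\ell_-|<1/n\,\}.
$$
These sets decrease to the empty set. Infinitely many of the numbers
$u(T^kx)$, $k\ge1$, are within $1/n$ of $\ell_+(x)$. They are distinct by
aperiodicity, so at most one equals $\ell_+(x)$. Hence $T^kx\in A_n$ for
some $k\ge1$. The same argument with $\ell_-$ applies to $T^{-k}x$. \fin

\noindent{\bf 1.2. Limits in Borel sets}. Let $\G$ be a family of
partitions. Call a sequence in $X$ \emph{$\G$-stable} if each partition in
$\G$ has an atom containing all but finitely many of its terms.

\begin{lemma}\label{stable}
For every Borel set $A$ there is a non-empty countable family $\G(A)$ of
partitions such that every convergent $\G(A)$-stable sequence in $A$ has
its limit in $A$.
\end{lemma}

\pf Call a Borel set good if it has such a family. Closed sets are good,
with the trivial partition. Let $B_1,B_2,\dots$ be good and put
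$\G=\bigcup_i\G(B_i)$. This family works for $\bigcap_iB_i$. For
$B=\bigcup_iB_i$, add to $\G$ the partition formed by the non-empty sets
among
$$
X\setminus B,\quad B_1,\quad B_2\setminus B_1,\quad
B_3\setminus(B_1\cup B_2),\ \dots
$$
A stable sequence in $B$ then has a tail in a single $B_i$, so its limit,
if it exists, lies in $B_i$.

Thus good sets are closed under countable unions and intersections. In
particular open sets, being $F_\sigma$, are good. The sets $A$ for which
both $A$ and $X\setminus A$ are good therefore form a $\sigma$-algebra
containing the open sets. \fin

\section{The Bratteli--Vershik model}

\noindent{\bf 2.1. Ordered diagrams}. We use the notions of
[BDK, Section 4.1].

\begin{definition}\label{diagram}
A Borel-Bratteli diagram $B$ consists of disjoint countable sets of
vertices $V_0=\{v_0\},V_1,V_2,\dots$ and of edges $E_1,E_2,\dots$, with
surjective source and range maps $s:E_n\to V_{n-1}$ and $r:E_n\to V_n$,
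such that every $r^{-1}(v)$ is finite. Its path space is
$$
Y_B=\{(e_1,e_2,\dots): e_n\in E_n,\ r(e_n)=s(e_{n+1})\},
$$
with the topology generated by the cylinder sets. The diagram is ordered if
each $r^{-1}(v)$ carries a linear order, and no path in $Y_B$ has all but
finitely many edges maximal, or all but finitely many edges minimal.
\end{definition}

The finitely many paths from $v_0$ to a vertex $v$ are ordered
lexicographically, by comparing the last edges at which they differ. The
\emph{Vershik map} $\varphi:Y_B\to Y_B$ replaces a non-maximal initial
segment of a path by its successor and keeps the other edges. The result
does not depend on which non-maximal initial segment is used. The inverse
is defined in the same way with predecessors, and both maps are continuous.

\medskip
\noindent{\bf 2.2. Construction of the diagram}. Let $T$ be aperiodic and
take $(A_n)$ from Lemma \ref{markers}. Cut each orbit just before every
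point of $A_n$. It falls into finite pieces $(b,Tb,\dots,T^{h-1}b)$, which
we call \emph{$n$-blocks}; the point $T^ib$ has \emph{position} $i$. The
$0$-blocks are single points, and every $n$-block with $n\ge1$ is a
concatenation of $(n-1)$-blocks.

We define vertex sets $V_n$ and partitions $\xi_n$ by recursion. Give all
$0$-blocks the same one-letter name $v_0$, and put $C_0(v_0,0)=X$ and
$\xi_0=\{X\}$. As soon as $\xi_m$ is defined, list the countable family
$\bigcup_{C\in\xi_m}\G(C)$ as $\zeta_{m,0},\zeta_{m,1},\dots$, with
repetitions allowed. For $n\ge1$, use separability to choose a partition
$\eta_n$ such that
\begin{equation}\label{eta}
\begin{array}{c}
\eta_n\mbox{ refines }\xi_{n-1}\mbox{ and the finitely many }
\zeta_{m,j}\mbox{ with }m,j<n,\\
\mbox{and its atoms have diameter at most }1/n.
\end{array}
\end{equation}
The \emph{name} of an $n$-block is the word listing the atoms of $\eta_n$
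in which its successive points lie. Let $V_n$ be the countable set of names
that occur (names at different levels count as different vertices). For
$v\in V_n$ and $0\le i<|v|$, put
$$
C_n(v,i)=\{x: x\mbox{ has position $i$ in an $n$-block named }v\}.
$$
This set is non-empty. It is Borel, being defined by finitely many
conditions of the form $T^kx\in D$ with $D$ Borel. These sets are the atoms
of $\xi_n$. Clearly $\xi_n$ refines $\eta_n$.

Take an $n$-block named $v$, and let $w_1,\dots,w_q$ be the names of its
successive $(n-1)$-blocks. This list depends only on $v$: since $\eta_n$
refines $\xi_{n-1}$, each letter of $v$ determines the name of the
$(n-1)$-block of the corresponding point and its position there. Draw edges
$$
(v,1)<\dots<(v,q),\qquad s(v,t)=w_t,\quad r(v,t)=v.
$$
Every $(n-1)$-block lies in an $n$-block, so $s$ is surjective. We have
obtained a Borel-Bratteli diagram $B$ with a linear order on each
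$r^{-1}(v)$.

\begin{theorem}\label{main}
For every aperiodic automorphism $T$ of a standard Borel space $(X,\B)$
there are an ordered Borel-Bratteli diagram $B$ and a Borel isomorphism
$F:X\to Y_B$ with $F\circ T=\varphi\circ F$.
\end{theorem}

\pf Let $B$ be the diagram just constructed. Define the path $F(x)$ by
letting its $n$-th edge be $(v,t)$, where $v$ is the name of the $n$-block
of $x$, and $x$ lies in the $t$-th of its $(n-1)$-blocks.

\medskip
\noindent{\bf Claim}. {\it There are exactly $|v|$ paths from $v_0$ to
$v\in V_n$. Number them $0,\dots,|v|-1$ in lexicographic order. Then $F(x)$
begins with path number $i$ if and only if $x\in C_n(v,i)$.}
\medskip

This is trivial for $n=0$. Assume it for $n-1$. Then there are
$|w_1|+\dots+|w_q|=|v|$ paths to $v$. Path number $j$ to $w_t$, followed by
the edge $(v,t)$, has number $|w_1|+\dots+|w_{t-1}|+j$. This is also the
position, in an $n$-block named $v$, of the point with position $j$ in its
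$t$-th $(n-1)$-block. The claim follows.

\medskip
\emph{$F$ is a Borel isomorphism.} Let $y\in Y_B$, and let $C_n$ be the set
of $x$ such that $F(x)$ and $y$ have the same first $n$ edges. These sets
decrease, and $C_n$ is an atom of $\xi_n$ by the Claim. Choose
$x_n\in C_n$. Since ${\rm diam}\,C_n\le1/n$, the sequence $(x_n)$ converges
to some $x$. Fix $m$. By (\ref{eta}), each partition in $\G(C_m)$ has an
atom containing $C_n$ for all large $n$. So $(x_n)_{n\ge m}$ is a
$\G(C_m)$-stable sequence in $C_m$, and Lemma \ref{stable} gives
$x\in C_m$. Therefore $F^{-1}\{y\}=\bigcap_mC_m=\{x\}$, and $F$ is a
bijection. The preimage of a cylinder of length $n$ is a Borel set of
diameter at most $1/n$, so $F$ is Borel and $F^{-1}$ is continuous.

\medskip
\emph{$B$ is ordered.} If all but finitely many edges of some path were
minimal, changing an initial segment would give a path $F(x)$ with all
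edges minimal. By the Claim, $x$ would be first in its $n$-block for every
$n$, that is, $x\in\bigcap_nA_n=\emptyset$. With maximal edges, $x$ would
always be last, and $Tx\in\bigcap_nA_n=\emptyset$.

\medskip
\emph{$F$ conjugates $T$ to $\varphi$.} Let $x\in X$. For every large $n$
we have $Tx\notin A_n$, so $x\in C_n(v,i)$ and $Tx\in C_n(v,i+1)$ for some
$v$ and $i$. By the Claim, the first $n$ edges of $F(Tx)$ form the
successor of the first $n$ edges of $F(x)$. Hence $F(Tx)=\varphi(F(x))$.
\fin

\begin{remark}{\rm
The change of topology used in [BDK] now comes out as a consequence. Pull
back the topology of $Y_B$ by $F$. The result is a zero-dimensional Polish
topology on $X$, finer than the given one and with the same Borel sets, in
which $T$ is a homeomorphism. Prescribed Borel sets $D_1,D_2,\dots$ become
clopen if we choose $\eta_n$ so that $D_n$ is a union of its atoms.}
\end{remark}

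\section{Relations between the topologies on $\Aut$}

Let $X$ be uncountable. Below, $\mu$ is a finite Borel measure, $F$ a Borel
set, $f$ a bounded real Borel function with supremum norm $\|f\|$, and
$\e>0$. (By scaling, it makes no difference to use only probability
measures, as in [BDK].)

\begin{definition}
In each of the following topologies, a basic neighborhood of $T$ consists
of the $S\in\Aut$ satisfying finitely many conditions of the indicated
kind:
$$
\begin{array}{ll}
\tau: & \mu\{x: Sx\ne Tx\mbox{ or }S^{-1}x\ne T^{-1}x\}<\e,\\[2pt]
\tau': & \sup_F\mu(SF\De TF)<\e,\\[2pt]
\tau'': & \sup_{\|f\|\le1}
  \left|\int(f\circ S^{-1}-f\circ T^{-1})\,d\mu\right|<\e,\\[2pt]
p: & SF=TF,\\[2pt]
\tilde p: & \|f\circ S^{-1}-f\circ T^{-1}\|<\e,\\[2pt]
\overline p: & \mu(SF\De TF)+\mu(S^{-1}F\De T^{-1}F)<\e.
\end{array}
$$
The topology $\tau_0$ is defined like $\tau$ with $\mu$ non-atomic, and
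$p_0$ like $p$ with $F$ uncountable.
\end{definition}

\begin{theorem}\label{compare}
We have $\tau=\tau'$, $p=\tilde p=p_0$, and
$$
\overline p\subset\tau''\subset\tau,\qquad \tau_0\subset\tau,\qquad
\overline p\subset p.
$$
Apart from these and $\overline p\subset\tau$, none of the five topologies
$\tau,\tau'',\tau_0,p,\overline p$ is contained in another.
\end{theorem}

This agrees with [BDK, Theorem 1.3] except at one point. It is asserted
there, with the details left to the reader, that $\tau''$ and
$\overline p$ are not comparable. Inequality (\ref{i3}) shows that they are.

In this section we use three textbook facts [Ke, 13.4, 15.6, 17.41]. Borel
subsets of $X$ are standard Borel spaces. Uncountable standard Borel spaces
are isomorphic. A non-atomic probability measure on such a space is carried
by a Borel isomorphism to Lebesgue measure on $[0,1]$. The averaging
argument below is the familiar one for finding a large cut in a graph; it
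replaces the use of the Rokhlin lemma in [BDK].

\medskip
\pf Right translations $S\mapsto SR$ are homeomorphisms in all eight
topologies: replace $\mu,F,f$ where necessary by
$\mu\circ R^{-1},RF,f\circ R^{-1}$. So it suffices to compare neighborhoods
of $\mathbb I$. Put
$$
E_S=\{x:Sx\ne x\},\qquad
\rho_\mu(S)=\sup_{\|f\|\le1}\Big|\int(f\circ S^{-1}-f)\,d\mu\Big|.
$$
Neither changes when $S$ is replaced by $S^{-1}$. We have
\begin{gather}
\tfrac12\mu(E_S)\le\sup_F\mu(SF\De F)\le\mu(E_S),\label{i1}\\
\rho_\mu(S)\le2\mu(E_S),\label{i2}\\
\mu(SF\De F)\le\rho_{\mu|_F}(S)+\rho_{\mu|_{X\setminus F}}(S).\label{i3}
\end{gather}
The upper bound in (\ref{i1}) and inequality (\ref{i2}) hold because
$f\circ S^{-1}=f$ off $E_S$. For (\ref{i3}), take $f=\chi_F$ in both terms
on the right. For the lower bound in (\ref{i1}), take a refining sequence
of finite partitions $\alpha_n$ which separates points. The sets $D_n$ of
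those $x$ for which $x$ and $S^{-1}x$ lie in different atoms of $\alpha_n$
increase to $E_S$. The average of $\mu(SF\De F)$ over all unions $F$ of
atoms of $\alpha_n$ equals $\mu(D_n)/2$. Now let $n\to\infty$.

These inequalities give $\overline p\subset\tau''\subset\tau=\tau'$. The
inclusions $\tau_0\subset\tau$ and $\overline p\subset p$ are immediate. We
have $p=p_0$ because $F$ or its complement is uncountable. We have
$p=\tilde p$ because $\|\chi_F\circ S^{-1}-\chi_F\|<1$ means $SF=F$, and
every $f$ is a uniform limit of simple functions.

Any further inclusion would imply one of the four which we now refute. Fix
a non-atomic probability measure $\lambda$.

\smallskip
(a) $p\not\subset\tau$. Let $F$ and $X\setminus F$ be uncountable. Given
finitely many measures, transpose a point of $F$ and a point of
$X\setminus F$ which are null for all of them. Then $E_S$ is null for these
measures, but $SF\ne F$.

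\smallskip
(b) $\overline p\not\subset\tau_0$. The transposition $S$ of two points
$x\ne y$ lies in every $\tau_0$-neighborhood of $\mathbb I$, but
$S\{x\}\De\{x\}$ has mass $1$ for the Dirac measure at $x$.

\smallskip
(c) $\tau''\not\subset p$. Given a finite partition, choose an uncountable
$\lambda$-null Borel set $N_D$ in each atom $D$ with $\lambda(D)>0$. Let
$S$ exchange $N_D$ with $D\setminus N_D$ and be the identity on the other
atoms. Then $S$ preserves every atom. But $N=\bigcup N_D$ has
$\lambda(N)=0$ and $\lambda(SN)=1$, so $\rho_\lambda(S)\ge1$.

\smallskip
(d) $\tau_0\not\subset\tau''$. Given $\mu_1,\dots,\mu_k$ and $\delta>0$,
let $Z$ be the countable set of points having positive mass for some
$\mu_j$. Let $\sigma$ be the restriction of $\lambda+\sum_j\mu_j$ to
$X\setminus Z$. Write $\mu_j=\mu_j|_Z+h_j\sigma$ with $0\le h_j\le1$, and
choose simple functions $g_j$ with $\|h_j-g_j\|\le\delta$. Divide
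$X\setminus Z$ into finitely many Borel pieces on which all $g_j$ are
constant. On each piece of positive $\sigma$-measure let $S$ be a
$\sigma$-preserving copy of the map $t\mapsto1-t$ of $[0,1]$, and let $S$
be the identity elsewhere. Then $S$ preserves each $\mu_j|_Z+g_j\sigma$, so
$\rho_{\mu_j}(S)\le2\delta\sigma(X)$, which is as small as we wish. But
$\lambda(E_S)=1$. \fin

\end{document}
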